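\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage[margin=2.55cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\ehr}{ehr}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\ZZ}{\mathbb{Z}}

\title[Ehrhart bounds for rank two matroids]{A short proof of the Ehrhart bounds\\ for rank two matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ferroni, Jochemko and Schr\"oter proved that each Ehrhart coefficient of a connected matroid of rank two lies between the corresponding coefficients of the minimal and the uniform matroid, and hence is positive. We read off both bounds, with their strictness, from one identity. In this identity the matroid enters only through a few scalars, each of which is smallest for the uniform matroid and largest for the minimal matroid. The proof needs no polyhedral subdivision, no superadditivity and no induction. We also give a short, computer-free proof that sparse paving matroids of rank two have real-rooted $h^*$-polynomials.
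\end{abstract}

\maketitle

\section{Introduction}
\noindent
The \textbf{Ehrhart polynomial} $\ehr(\PP,t)$ of a lattice polytope $\PP\subseteq\mathbb{R}^n$ counts the points of $t\PP\cap\ZZ^n$ for integers $t\geq0$; see~\cite{Ehrhart}. When its coefficients in degrees $0,\ldots,\dim\PP$ are all positive, $\PP$ is called \textbf{Ehrhart positive}. We study the \textbf{matroid polytope} $\PP(M)$, the convex hull of the indicator vectors of the bases of a matroid $M$ on $\{1,\ldots,n\}$, and abbreviate $\ehr(\PP(M),t)$ to $\ehr(M,t)$. The notation $p\preceq q$ means that no coefficient of $q-p$ is negative.

De Loera, Haws and K\"oppe~\cite{DHK} conjectured Ehrhart positivity for all matroid polytopes. Ferroni~\cite{Fminimal} proposed the minimal and the uniform matroid as coefficient-wise extremes among connected matroids, and later found negative coefficients in every rank from three on~\cite{Fnegative}. In rank two both conjectures hold. This is the main theorem of Ferroni, Jochemko and Schr\"oter, and our aim is to give it a simpler proof. Write $T_{2,n}$ for the minimal and $U_{2,n}$ for the uniform matroid.

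\begin{theorem}[{\cite[Theorem 1.2]{FJS}}]\label{thm:main}
Every connected matroid $M$ of rank $2$ on $n$ elements satisfies
\[
\ehr(T_{2,n},t)\ \preceq\ \ehr(M,t)\ \preceq\ \ehr(U_{2,n},t).
\]
In each of the degrees $1,\ldots,n-1$, the first inequality is strict unless $M\cong T_{2,n}$, and the second is strict unless $M\cong U_{2,n}$. The polytope of every matroid of rank $2$, connected or not, is Ehrhart positive.
\end{theorem}

The proof in~\cite{FJS} computes $\ehr(M,t)$ by cutting the hypersimplex into half-open matroid polytopes. It then proves a two-parameter family of inequalities between products of binomial coefficients, which gives a superadditivity property \cite[Proposition~4.1]{FJS}, and applies these inequalities repeatedly to pass from one matroid to another.

We compare matroids by comparing numbers instead. For $1\leq k\leq n-1$ put
\[
G_k(t):=t\binom{t+k-1}{k-1}\binom{t+n-k-1}{n-k-1},
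\qquad
D_k(t):=\frac{G_k(t)-G_1(t)}{2k(n-k)} .
\]
These polynomials do not depend on the matroid. Let $c_k$ be the number of hyperplanes of $M$ with at least $k$ elements, and put
\[
\sigma(M):=\sum_{k=1}^{n-1}\frac{c_k}{n-k},
\qquad
\mu_k(M):=k\,c_k+(n-k)\,c_{n-k}.
\]

\begin{theorem}\label{thm:identity}
Every loopless matroid $M$ of rank $2$ on $n$ elements satisfies
\[
\ehr(M,t)\ =\ \binom{2t+n-1}{n-1}-\sigma(M)\,G_1(t)-\sum_{k=2}^{n-2}\mu_k(M)\,D_k(t),
\]
and all the polynomials $D_k$ have nonnegative coefficients.
\end{theorem}

The bounds follow because, among connected matroids, all the scalars in this identity are minimized by $U_{2,n}$ and maximized by $T_{2,n}$. The only comparison of polynomials behind them is $1+t/j\preceq 1+t/i$ for $1\leq i\leq j$.

Our argument owes much to earlier work on edge polytopes of complete multipartite graphs, which are the polytopes of loopless rank two matroids. Their Ehrhart polynomials were computed by Ohsugi and Hibi~\cite{OH}. Matsui, Higashitani, Nagazawa, Ohsugi and Hibi \cite[Proposition~1.3]{MHNOH} brought the formula into the form of \cite[Theorem~1.1]{FJS}, classifying multisets by their middle entry as we do in Section~\ref{sec:ehrhart}. In order to exclude $-(n-1)$ as a root, they also paired the terms of index $k$ and $n-k$ and showed, in effect, that $\mu_k(M)\leq n$ for connected $M$ \cite[Lemma~1.8 and proof of Proposition~1.9]{MHNOH}. Ehrhart positivity is therefore implicit in their proof, which does not, however, compare different matroids. The new step is to split off $G_1$ before pairing. What is then missing for both bounds and their strictness is a single inequality for the number $\sigma(M)$. We prove everything we use from these sources.

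Parts of Theorem~\ref{thm:main} now also follow from more general results with longer proofs. The upper bound holds for paving matroids by Deligeorgaki, McGinnis and Vindas-Mel\'endez~\cite{DMV}. Ehrhart positivity was shown for paving positroids by Liu and Zhang~\cite{LZ}, and nonnegativity of the coefficients for all integral polypositroids by Li and Shao~\cite{LS}. Panzer~\cite{Panzer} obtained the lower bound in every rank for the linear coefficient. We use none of these results.

Independently of Theorems~\ref{thm:main} and~\ref{thm:identity}, we shorten the proof of the remaining theorem of~\cite{FJS}. If $\dim\PP(M)=d$, the \textbf{$h^*$-polynomial} of $M$ is $h^*(M,x):=(1-x)^{d+1}\sum_{t\geq0}\ehr(M,t)\,x^t$.

\begin{theorem}[{\cite[Theorem 1.3]{FJS}}]\label{thm:roots}
If $M$ is a sparse paving matroid of rank $2$ on $n$ elements and $h^*(M,x)\notin\{1,1+x\}$, then $h^*(M,x)$ has degree $\lfloor n/2\rfloor$, positive coefficients and only real zeros.
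\end{theorem}

Here we keep the trigonometric substitution of~\cite{FJS}, and replace the partly computer-verified estimate \cite[Lemma~5.3]{FJS} by three quadratic inequalities.

\medskip
\noindent\textbf{Outline:} Section~\ref{sec:prelim} fixes notation. Theorem~\ref{thm:identity} is proved in Section~\ref{sec:ehrhart}, Theorem~\ref{thm:main} in Section~\ref{sec:positivity}, and Theorem~\ref{thm:roots} in Section~\ref{sec:hstar}. Section~\ref{sec:open} raises a question about higher rank.

\section{Preliminaries}\label{sec:prelim}

\subsection{Matroids}
We follow the terminology of~\cite{Oxley}. In a loopless matroid of rank $2$ the \textbf{hyperplanes} are the parallel classes. There are at least two of them, they partition the ground set, and the bases are the pairs that meet two different hyperplanes. In particular, the numbers $c_1,\ldots,c_{n-1}$ determine the matroid up to isomorphism.

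A matroid of rank $2$ is \textbf{connected} exactly when it is loopless and has at least three hyperplanes. It is \textbf{sparse paving} when it is loopless and no hyperplane has more than two elements. The \textbf{uniform matroid} $U_{2,n}$ has $n$ hyperplanes of size $1$. The \textbf{minimal matroid} $T_{2,n}$ has three hyperplanes, of sizes $1$, $1$ and $n-2$.

\subsection{Matroid polytopes}
For an integer $t\geq1$, let $X_t$ be the set of vectors in $\ZZ_{\geq0}^n$ with coordinate sum $2t$. Write $x(H):=\sum_{i\in H}x_i$. The following description is well known.

\begin{lemma}\label{lem:points}
Let $M$ be loopless of rank $2$. The lattice points of $t\PP(M)$ are the $x\in X_t$ with $x(H)\leq t$ for every hyperplane $H$.
\end{lemma}

\begin{proof}
The conditions are necessary, since a basis has two elements, at most one of them in $H$. Conversely, given such an $x$, write down $x_i$ copies of each element $i$, one hyperplane after another. Each hyperplane fills at most $t$ consecutive places, so the entries in places $j$ and $j+t$ form a basis for $1\leq j\leq t$. Thus $x$ is a sum of $t$ indicator vectors of bases.
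\end{proof}

\subsection{Ehrhart theory}
The number of weakly increasing words of length $t$ in $k$ letters is the Ehrhart polynomial of a unimodular simplex with $k$ vertices,
\[
S_k(t):=\binom{t+k-1}{k-1}=\prod_{i=1}^{k-1}\Bigl(1+\frac ti\Bigr).
\]
Its coefficients in degrees $0,\ldots,k-1$ are positive. In this notation $G_k=t\,S_kS_{n-k}=G_{n-k}$. In particular, $G_1=t\,S_{n-1}$ has positive coefficients in degrees $1,\ldots,n-1$.

\section{Ehrhart polynomials}\label{sec:ehrhart}
\noindent
We first obtain the formula of \cite[Proposition~1.3]{MHNOH} and \cite[Theorem~1.1]{FJS} by a direct count, and then rearrange it.

\begin{proposition}\label{prop:count}
Every loopless matroid $M$ of rank $2$ on $n$ elements satisfies
\[
\ehr(M,t)\ =\ \binom{2t+n-1}{n-1}-\sum_{k=1}^{n-1}\frac{c_k}{n-k}\,G_k(t)
\ =\ S_n(t)+\sum_{k=1}^{n-1}\frac{1-c_k}{n-k}\,G_k(t).
\]
\end{proposition}

\begin{proof}
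Let $t\geq1$. Encode $x\in X_t$ as the weakly increasing word $w_1\cdots w_{2t}$ in which the letter $i$ occurs $x_i$ times. A word with $w_{t+1}=k$ has $t$ letters from $\{1,\ldots,k\}$ before this place and $t-1$ letters from $\{k,\ldots,n\}$ after it. The number of such words is
\[
\binom{t+k-1}{k-1}\binom{t+n-k-1}{n-k}\ =\
\begin{cases}
G_k(t)/(n-k)&\text{if }k<n,\\
S_n(t)&\text{if }k=n.
\end{cases}
\]
These numbers add up to $|X_t|=\binom{2t+n-1}{n-1}$, which gives the second equality.

Next, $x_1+\cdots+x_a>t$ holds exactly when $w_{t+1}\leq a$. As $X_t$ is invariant under permuting coordinates, a hyperplane $H$ has $x(H)>t$ for exactly $\sum_{k=1}^{|H|}G_k(t)/(n-k)$ points $x\in X_t$. No point has $x(H)>t$ for two hyperplanes, since they are disjoint and the coordinates sum to $2t$. The first equality now follows from Lemma~\ref{lem:points}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:identity}]
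Substitute $G_k=G_1+2k(n-k)D_k$ into the first formula of Proposition~\ref{prop:count}. Since $D_1=D_{n-1}=0$ and $D_k=D_{n-k}$, we get
\[
\sum_{k=1}^{n-1}\frac{c_k}{n-k}\,G_k
\ =\ \sigma(M)\,G_1+\sum_{k=2}^{n-2}2k\,c_k\,D_k
\ =\ \sigma(M)\,G_1+\sum_{k=2}^{n-2}\mu_k(M)\,D_k .
\]
This is the identity. Moreover $D_k\succeq0$, because factor by factor
\[
G_1\ =\ t\,S_k\prod_{i=1}^{n-k-1}\Bigl(1+\frac{t}{i+k-1}\Bigr)
\ \preceq\ t\,S_k\prod_{i=1}^{n-k-1}\Bigl(1+\frac ti\Bigr)\ =\ G_k.\qedhere
\]
\end{proof}

\section{Ehrhart positivity}\label{sec:positivity}
\noindent
It remains to find the extreme values of the scalars in Theorem~\ref{thm:identity}.

\begin{lemma}\label{lem:scalars}
Let $M$ be connected of rank $2$ on $n$ elements.
\begin{enumerate}
\item[(a)] We have $0=\mu_k(U_{2,n})\leq\mu_k(M)\leq\mu_k(T_{2,n})=n$ for $2\leq k\leq n-2$.
\item[(b)] We have $\sigma(U_{2,n})\leq\sigma(M)\leq\sigma(T_{2,n})$, with equality on the left only if $M\cong U_{2,n}$ and on the right only if $M\cong T_{2,n}$.
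\end{enumerate}
\end{lemma}

\begin{proof}
(a) The numbers $c_2,\ldots,c_{n-2}$ are all $0$ for $U_{2,n}$ and all $1$ for $T_{2,n}$, so only $\mu_k(M)\leq n$ needs proof. By symmetry assume $k\leq n-k$. If $c_{n-k}=0$, then $\mu_k(M)=kc_k\leq n$ because the hyperplanes are disjoint. Otherwise one hyperplane has at least $n-k$ elements. The others, of which there are at least two, share at most $k$ elements, so each has fewer than $k$. Then $c_k=c_{n-k}=1$ and $\mu_k(M)=n$.

(b) Label the elements of each hyperplane $H$ by $1,\ldots,|H|$, and sort all labels as $\ell_1\leq\cdots\leq\ell_n$. The label $k$ occurs $c_k$ times. Hence this sequence determines $M$ up to isomorphism, and $\sigma(M)=\sum_j 1/(n-\ell_j)$, which is strictly increasing in each $\ell_j$. The sequence starts with $1,1,1$ and skips no value. It therefore lies termwise between $(1,1,\ldots,1)$ and $(1,1,1,2,3,\ldots,n-2)$, the sequences of $U_{2,n}$ and $T_{2,n}$.
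\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:identity},
\begin{align*}
\ehr(U_{2,n},t)-\ehr(M,t)&=\bigl(\sigma(M)-\sigma(U_{2,n})\bigr)\,G_1+\sum_{k=2}^{n-2}\mu_k(M)\,D_k,\\
\ehr(M,t)-\ehr(T_{2,n},t)&=\bigl(\sigma(T_{2,n})-\sigma(M)\bigr)\,G_1+\sum_{k=2}^{n-2}\bigl(n-\mu_k(M)\bigr)\,D_k.
\end{align*}
All scalars on the right are nonnegative by Lemma~\ref{lem:scalars}, which proves both bounds. Strictness follows from part~(b) of the lemma, as $G_1$ has positive coefficients in degrees $1,\ldots,n-1$.

The second formula of Proposition~\ref{prop:count} gives $\ehr(T_{2,n},t)=S_n+\frac{n-3}{n-1}\,G_1$. Thus every connected $M$ has $\ehr(M,t)\succeq S_n$, and $\PP(M)$, whose dimension is at most $n-1$, is Ehrhart positive. For an arbitrary matroid of rank $2$, delete the loops; this only removes coordinates that vanish on the polytope. The result is either connected or has just two hyperplanes, of sizes $a$ and $b$ say. In the latter case its Ehrhart polynomial is $S_aS_b$ by Lemma~\ref{lem:points}, and this has positive coefficients.
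\end{proof}

\begin{example}
For $n=5$, Theorem~\ref{thm:identity} reads
\[
\ehr(M,t)=\binom{2t+4}{4}-\sigma(M)\,\frac{t(t+1)(t+2)(t+3)}{6}-\mu_2(M)\,\frac{t^2(t+1)(t+2)}{18}.
\]
The connected matroids have hyperplane sizes $(1,1,1,1,1)$, $(2,1,1,1)$, $(2,2,1)$ and $(3,1,1)$. Their pairs $(\sigma,\mu_2)$ are $(\frac54,0)$, $(\frac43,2)$, $(\frac{17}{12},4)$ and $(\frac{19}{12},5)$. At $t=1$ we recover their numbers of bases, $10$, $9$, $8$ and $7$.
\end{example}

\section{\texorpdfstring{$h^*$}{h*}-polynomials}\label{sec:hstar}
\noindent
The proof of Theorem~\ref{thm:roots} needs Proposition~\ref{prop:count} and one estimate.

\begin{lemma}\label{lem:estimate}
For $n\geq6$, $0\leq\lambda\leq n/2$ and $u>0$ we have
\[
\bigl|(n+\lambda)u-\lambda(n-3)u^2\bigr|\ <\ (1+u)^{n/2}.
\]
\end{lemma}

\begin{proof}
Put $m=n/2\geq3$. By Taylor's theorem,
\[
(1+u)^m\ \geq\ B:=1+mu+\binom m2u^2+\binom m3u^3 .
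\]
The left side of the claim is convex in $\lambda$, so it suffices to treat $\lambda=0$ and $\lambda=m$. That is, we must show $2mu<B$ and $|r|<B$, where $r=3mu-m(2m-3)u^2$. From $\binom m2>m^2/4$ we get $B-2mu>(1-mu/2)^2\geq0$, and from $2m-3\geq m$ we get $B-r>(1-mu)^2\geq0$. Finally,
\[
B+r\ =\ 1+mu\Bigl(4-\frac{3m-5}{2}\,u+\frac{(m-1)(m-2)}{6}\,u^2\Bigr)\ >\ 0,
\]
since the quadratic in parentheses has discriminant $-(5m-11)(m+1)/12<0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:roots}]
If $M$ has only two hyperplanes, then by Lemma~\ref{lem:points} its Ehrhart polynomial is $1$, $t+1$ or $(t+1)^2$, and $h^*(M,x)$ is $1$ or $1+x$. So let $M$ be connected; then $\dim\PP(M)=n-1$. If $\lambda\leq n/2$ is the number of hyperplanes of size $2$, then $c_1=n-\lambda\geq3$, $c_2=\lambda$, and all further $c_k$ vanish. We have
\[
\frac{G_1}{n-1}=\binom{t+n-2}{n-1},\qquad
\frac{G_2}{n-2}=2\binom{t+n-2}{n-1}+(n-3)\binom{t+n-3}{n-1},
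\]
where the second identity is checked by dividing by $\binom{t+n-3}{n-2}$. Also, $\sum_{t\geq0}\binom{2t+n-1}{n-1}y^{2t}$ is the even part of $(1-y)^{-n}=(1+y)^n/(1-y^2)^n$. Hence Proposition~\ref{prop:count} gives the formula of \cite[Corollary~5.2]{FJS},
\[
h(x):=h^*(M,x)=\sum_{j\geq0}\binom n{2j}x^j-(n+\lambda)x-\lambda(n-3)x^2 .
\]
For $n=3$ this is $1$. For $n=4$ it is $(1+x)^2$ or $1+x$. For $n=5$ it is $1+5x+5x^2$, $1+4x+3x^2$ or $1+3x+x^2$. The theorem holds in each of these cases.

Let $n\geq6$. Then $h$ has degree $e=\lfloor n/2\rfloor\geq3$ and a positive leading coefficient. For $u=\tan^2\theta$ with $0<\theta<\pi/2$, taking the real part of $(1+\mathrm{i}\tan\theta)^n$ yields
\[
h(-u)=(1+u)^{n/2}\cos n\theta+(n+\lambda)u-\lambda(n-3)u^2 .
\]
By Lemma~\ref{lem:estimate}, $h(-\tan^2(j\pi/n))$ has sign $(-1)^j$ for $1\leq j\leq e-1$. Moreover $h(0)=1$, and $h(x)$ has sign $(-1)^e$ as $x\to-\infty$. Thus $h$ has $e$ distinct negative zeros. It is therefore a product of $e$ factors $1+\rho x$ with $\rho>0$, and its coefficients are positive.
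\end{proof}

\section{Open questions}\label{sec:open}
\noindent
The examples of~\cite{Fnegative} rule out the lower bound of Theorem~\ref{thm:main} for general matroids of higher rank. Positroids include all matroids of rank two up to isomorphism~\cite{FJS}, and their Ehrhart coefficients are nonnegative~\cite{LS}. Is there an analogue of Theorem~\ref{thm:identity} for connected positroids of a given rank and size, in which every scalar takes its extreme values at the uniform and the minimal matroid?

\end{document}
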